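\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SG}{\mathfrak{S}}

\title{Sorting Monoids and a Polytope with no EL-labeling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We construct a rational convex polytope whose face lattice is not
  EL-shellable. The theorem of Bj\"orner and Wachs that face lattices of
  polytopes are CL-shellable therefore cannot be strengthened to edge
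  labelings.

  The proof is phrased in terms of a degeneracy at $q=0$. An EL-labeling turns the
  involutions acting on the flags of a polytope into sorting operators which
  satisfy the relations of a $0$-Hecke monoid. We give an explicit polytope on
  which these relations forbid a certain order of the vertices, and we force
  this order to occur on a face of a larger polytope.

  As a consequence, we disprove Can's conjecture that the Renner monoid of a
  normal reductive monoid is EL-shellable. It fails for toric monoids and for
  monoids with unit group $\GL_n$.
\end{abstract}
\tableofcontents

\section{Introduction}

This article phrases an obstruction in terms of the degeneracy at $q=0$ of a group action.
We show that, for a suitable convex polytope, the natural action on flags does
not degenerate to an action by sorting operators, and we deduce that its face
lattice has no EL-labeling. We describe first these operators, and
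then the problem.

\subsection{Sorting operators and the degeneracy at
  \texorpdfstring{$q=0$}{q=0}}

The generator $s_i$ of the symmetric group $\SG_n$ exchanges two adjacent
entries of a word. If the exchange is made only when the entries are in the
wrong order, one obtains an idempotent operator $\pi_i$. These operators still
satisfy the braid relations, and they generate the $0$-Hecke monoid $H_n^0$.

Gay and Hivert~\cite{GH} carried this procedure over to the rook monoid. They
replace each exchange by a comparison, work with the relations that the
resulting operators satisfy, and show that the operators always move in the
same direction along an order. Similar operators can be defined on the flags of a convex
polytope. Here too there are involutions $s_i$, the $i$-th one changing the
face of rank $i$, and for a simplex they generate $\SG_n$. Once we know how to
compare the faces which cover a given face, each $s_i$ becomes a sorting
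operator $\pi_i$. In contrast with rooks, there is no preferred way to compare,
and the braid relations become a condition on the choice.

Actions of $H_n^0$ on maximal chains were used by McNamara~\cite{McN} to
characterize the EL-labelings whose maximal chains are labeled by permutations.
We need braid relations of arbitrary length, since all polygons may occur.

\subsection{Lexicographic shellings of polytopes and Renner monoids}

Bj\"orner~\cite{Bj} introduced EL-labelings, which shell a poset by putting
labels on its cover relations. Bj\"orner and Wachs~\cite{BW82,BW83} then
introduced the weaker CL-labelings, where a label may depend on the chain
leading to it. With these they treated two main families: Bruhat orders and,
using the line shellings of Bruggesser--Mani~\cite{BM}, face lattices of
polytopes. Dyer~\cite{Dy} later found EL-labelings for Bruhat orders.
Li~\cite{Li1} constructed CL-shellable posets with no EL-labeling, and studied
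in~\cite{Li2} the recursive atom orderings which do not depend on the chain
below, a point of view close to ours. Whether face lattices of polytopes are
EL-shellable has, as far as we know, remained open.

The two families meet in the Renner monoids of reductive monoids, of which the
rook monoid is the first example. Putcha~\cite{Pu} showed that each two-sided
orbit of the Weyl group in a Renner monoid is a retract of a lexicographically
shellable poset. Chen and Dyer~\cite{CD} treated the poset attached to the
wonderful compactification. Can proved that the Bruhat order of the rook monoid
is EL-shellable, and predicted the same for every normal reductive
monoid~\cite[Section~2.1]{Can}. When the unit group is a torus, his conjecture
is the question above for rational polytopes.

Our goal is to answer both questions in the negative.

\subsection{Outline of the paper}

Section~\ref{sec-background} fixes our conventions on polytopes and labelings.
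The proof of the main result (Theorem~\ref{theo-main}) then takes the following
steps:
\begin{enumerate}
\item In Section~\ref{sec-sorting} we define the sorting operators attached to
  an \emph{ordering} of a polytope, and call the ordering \emph{braided} if
  they satisfy braid relations. Every EL-labeling gives a braided ordering
  (Proposition~\ref{prop-EL}).
\item In Section~\ref{sec-forbidden} we give a polytope $X$ with $43$ vertices
  and an order of these vertices, by increasing height, which is part of no
  braided ordering (Theorem~\ref{theo-X}).
\item In Section~\ref{sec-forcing} we show that any order by height can be
  forced: there is a polytope $P$ such that every braided ordering of $P$
  induces this order on some face (Theorem~\ref{theo-forcing}). This step uses
  a probabilistic argument of Ne\v{s}et\v{r}il and R\"odl~\cite{NR}.
\end{enumerate}
Section~\ref{sec-main} combines these steps. It also gives a self-dual example
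and a $0/1$ example (Corollary~\ref{cor-variants}), and disproves Can's
conjecture (Theorem~\ref{theo-Renner}).

\section{Background}\label{sec-background}

\subsection{Polytopes}

We use homogeneous coordinates, and refer to~\cite{Zi} for standard facts.

\begin{definition}
  A \emph{polytope} is a finite set $P$ of vectors, its \emph{vertices}, such
  that some linear form is positive on $P$ and the vertices span distinct
  extreme rays of the cone they generate. A \emph{face} is the set of zeros in
  $P$ of a linear form which is nonnegative on $P$. We say that this form
  \emph{cuts out} the face.
\end{definition}

The faces form a lattice $L(P)$, graded by the dimension of the span. A face of
a face is a face. Every interval $[F,G]$ is the face lattice of a polytope,
obtained by projecting along the span of $F$, whose vertices correspond to the
covers of $F$ in the interval. In particular, an interval of length $2$ has two
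middle elements, and an interval of length $3$ is the face lattice of a polygon.

Suppose that a linear form is positive on a finite set of vectors. To check that
this set is a polytope, it is enough to cover it by polytopes, each of which is
cut out by a nonnegative form.

A polytope is \emph{rational} if its vertices have rational coordinates. A
\emph{copy} of $Q$ in $P$ is an injective linear map, defined on the span of
$Q$, which sends $Q$ onto a face of $P$.

\subsection{Circuits}\label{subsec-circuits}

\begin{definition}
  A \emph{circuit} $(A\mid B)$ is a set of vectors $A\sqcup B$, with
  $|A|,|B|\geq2$, whose linear relations are the multiples of a single relation
  $\sum_{a\in A}\alpha_a\,a=\sum_{b\in B}\beta_b\,b$ with positive
  coefficients.
\end{definition}

A linear form can take on $A\sqcup B$ any values compatible with this relation.
Hence a circuit is a polytope, and its proper faces are the subsets which
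contain neither $A$ nor $B$. If $v\in A$ and $|A|\geq3$, the interval above $v$
is therefore the face lattice of a circuit $(A\setminus\{v\}\mid B)$.

\begin{example}
  For $|A|=|B|=2$ we get a quadrilateral with diagonals $A$ and $B$. For
  $|A|=2$ and $|B|=3$ we get a bipyramid over the triangle $B$.
\end{example}

\subsection{EL-labelings}

\begin{definition}[\cite{Bj,BW83}]
  An \emph{EL-labeling} of a finite bounded graded poset is a map $\lambda$
  from its cover relations to a poset of labels, with the following property.
  Every interval has exactly one maximal chain whose labels increase from bottom
  to top, and the word of labels of this chain is lexicographically smaller than
  that of any other maximal chain of the interval. A poset with an EL-labeling
  is \emph{EL-shellable}.
\end{definition}

Some authors read ``increase'' weakly and others strictly. Our argument covers
both, and does not require the labels to be totally ordered. Clearly every
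interval of an EL-shellable poset is EL-shellable.

\section{The sorting monoid of an ordered polytope}\label{sec-sorting}

\subsection{Definition by action on flags}

A \emph{flag} of $P$ is a maximal chain $\varphi=(F_0,\dots,F_n)$ of $L(P)$. For
$0<i<n$, let $\varphi\cdot s_i$ be obtained by replacing $F_i$ with the other
middle element of $[F_{i-1},F_{i+1}]$. The $s_i$ are involutions, $s_i$ and
$s_j$ commute when $|i-j|\geq2$, and $s_is_{i+1}$ has finite order. We now
define their counterparts at $q=0$.

\begin{definition}
  An \emph{ordering} of $P$ is the choice, for each face $F$, of a total order
  $<_F$ on the faces which cover $F$. The \emph{sorting operator} $\pi_i$ acts
  on flags by
  \begin{equation}
    \varphi\cdot\pi_i:=
    \begin{cases}
      \varphi\cdot s_i & \text{if } F_i'<_{F_{i-1}}F_i,\\
      \varphi & \text{otherwise,}
    \end{cases}
  \end{equation}
  where $F_i'$ is the face of rank $i$ of $\varphi\cdot s_i$. The
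  \emph{sorting monoid} is the monoid generated by the $\pi_i$.
\end{definition}

\begin{notation}
  We write $<$ for the order $<_\emptyset$ on vertices, and $uv$ for an edge
  $\{u,v\}$.
\end{notation}

The operator $\pi_i$ changes only $F_i$, and its result depends only on
$F_{i-1}$ and $F_{i+1}$. Hence
\begin{align}
  \pi_i^2&=\pi_i, \tag{S1}\label{S1}\\
  \pi_i\pi_j&=\pi_j\pi_i \qquad\text{for } |i-j|\geq2. \tag{S2}\label{S2}
\end{align}

\begin{definition}
  The ordering is \emph{braided} if there is an $m\geq1$ such that, for all $i$,
  \begin{equation}
    (\pi_i\pi_{i+1})^m=(\pi_{i+1}\pi_i)^m. \tag{S3}\label{S3}
  \end{equation}
\end{definition}

Relations~\ref{S1} to~\ref{S3} define the $0$-Hecke monoid of the linear Coxeter
diagram with all labels $2m$.

\begin{example}
  The flags of the simplex with vertices $1,\dots,n$ are permutations: list the
  vertices in the order in which they appear. Put
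  $F\cup\{a\}<_FF\cup\{b\}$ when $a>b$. The $\pi_i$ are then the operators
  of~\cite{GH} restricted to permutations. The ordering is braided and its
  sorting monoid is $H_n^0$.
\end{example}

\subsection{The braid relations}

Compare two flags at the first rank $i$ where they differ, using
$<_{F_{i-1}}$. This is a total order, and each $\pi_i$ either fixes a flag or
makes it smaller. Thus, as for rooks, the graph of the action has no cycles
except loops.

\begin{definition}
  A maximal chain $G_0\subset\dots\subset G_k$ of an interval is \emph{sorted}
  if, for all $0<i<k$, the face $G_i$ is the $<_{G_{i-1}}$-smaller of the two
  middle elements of $[G_{i-1},G_{i+1}]$.
\end{definition}

\begin{proposition}\label{prop-braid}
  An ordering is braided if and only if every interval of length $3$ has exactly
  one sorted chain. In particular, a braided ordering restricts to a braided
  ordering of every interval.
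\end{proposition}
\begin{proof}
  Fix $i$ and a flag $(F_0,\dots,F_n)$. The flags which agree with it outside
  the ranks $i$ and $i+1$ form a cycle, whose edges are given alternately by
  $s_i$ and $s_{i+1}$. Direct each edge towards its smaller flag. The sinks
  correspond to the sorted chains of $[F_{i-1},F_{i+2}]$, and there is at least
  one. For large $m$, both sides of~\ref{S3} send every flag of the cycle to a
  sink. So~\ref{S3} holds if the sink is always unique.

  If some cycle has several sinks, choose a source in it. The two directed paths
  leaving this source end in different sinks, and for large $m$ these are its
  images under the two sides of~\ref{S3}. Since~\ref{S3} for one $m$
  implies~\ref{S3} for all its multiples, the ordering is not braided.
\end{proof}

\begin{proposition}\label{prop-EL}
  If $L(P)$ is EL-shellable, then $P$ has a braided ordering.
\end{proposition}
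\begin{proof}
  Let $\lambda$ be an EL-labeling. Choose total orders such that $A<_FB$
  whenever $\lambda(F,A)<\lambda(F,B)$. In an interval of length $2$, let
  $(a,b)$ be the labels of the increasing chain and $(c,d)$ those of the other
  one. If $a=c$, then $b<d$ and both chains would be increasing. So $a<c$, and
  the sorted chain is the increasing one. Both properties are tested on
  consecutive pairs of cover relations, so they agree for chains of any length.
  Now apply Proposition~\ref{prop-braid}.
\end{proof}

\subsection{Polygons and circuits}

From now on we forget the labels. The braid relations will be used through the
next two lemmas.

\begin{lemma}\label{lem-polygon}
  Consider a braided ordering and an interval $[F,G]$ of length $3$, seen as a
  polygon.
  \begin{enumerate}
  \item Exactly one vertex of the polygon is $<_F$-smaller than both of its
    neighbors.
  \item If $A,B,C$ are consecutive vertices and $A<_FB<_FC$, then
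    $A\vee B<_BB\vee C$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  A chain $F\subset B\subset E\subset G$ is sorted when $B$ is the smaller end
  of the side $E$, and $E$ is the $<_B$-smaller of the two sides at $B$. Each
  vertex which is smaller than both of its neighbors thus lies on a sorted
  chain. The smallest vertex is such a vertex, so the first point follows from
  Proposition~\ref{prop-braid}.

  In the second point, $B$ is not the smallest vertex, so it lies on no sorted
  chain. As it is the smaller end of $B\vee C$, this side cannot be the smaller
  one at $B$.
\end{proof}

\begin{lemma}\label{lem-circuit}
  No braided ordering of a circuit $(A\mid B)$ satisfies $a<b$ for all $a\in A$
  and $b\in B$.
\end{lemma}
\begin{proof}
  We argue by induction on $|A|+|B|$. If $|A|=|B|=2$, the two elements of $A$
  would contradict Lemma~\ref{lem-polygon}(1).

  If $|A|\geq3$, let $v$ be the largest element of $A$. Otherwise $|B|\geq3$,
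  and we let $v$ be the smallest element of $B$. For $a\in A\setminus\{v\}$ and
  $b\in B\setminus\{v\}$, the set $\{a,v,b\}$ contains neither $A$ nor $B$, so
  it is a triangular face. Since $a<v<b$, Lemma~\ref{lem-polygon}(2) gives
  $va<_vvb$. This contradicts the induction hypothesis for the interval above
  $v$, which is a circuit $(A\setminus\{v\}\mid B\setminus\{v\})$.
\end{proof}

\section{A forbidden order on vertices}\label{sec-forbidden}

\subsection{The polytope \texorpdfstring{$X$}{X}}

In this section all indices belong to $\{1,2,3\}$.

\begin{definition}\label{def-X}
  Consider the space of dimension $16$ with basis $w,\ u_i,\ v_j,\ p_{ij}$. The
  set $X$ consists of this basis and of the $27$ vectors
  \begin{alignat*}{2}
    x_{i,jk}&:=6u_i+v_j+v_k-5w &\qquad& (j<k),\\
    y_{j,ik}&:=6v_j+u_i+u_k-5w && (i<k),\\
    q_{ij}&:=p_{ij}+2v_j-2u_i.
  \end{alignat*}
\end{definition}

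\begin{lemma}\label{lem-X}
  The set $X$ is a rational polytope, and the following sets are faces of it:
  \begin{itemize}
  \item the circuits $(x_{i,jk},w\mid u_i,v_j,v_k)$;
  \item the circuits $(y_{j,ik},w\mid v_j,u_i,u_k)$;
  \item the pyramids $Y_{ij}$ with apex $w$ over the quadrilaterals
    $(q_{ij},u_i\mid p_{ij},v_j)$.
  \end{itemize}
\end{lemma}
\begin{proof}
  The sum of the coordinates is positive on $X$. Each listed set $S$ consists of
  four basis vectors, one of which is $w$, and one vector of their span.
  Definition~\ref{def-X} shows that $S$ has the stated type. These sets cover
  $X$, so it remains to cut them out.

  Let $f$ be the form which vanishes on the basis vectors in $S$, equals $1$ on
  the other $u$'s and $v$'s, and equals $3$ on the other $p$'s. It vanishes on
  $S$. Every $x$ or $y$ outside $S$ involves some $u$ or $v$ outside $S$, so $f$
  is positive on it. If $q_{ij}\notin S$, then $p_{ij}\notin S$ and
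  $f(q_{ij})\geq3-2>0$.
\end{proof}

\subsection{The obstruction}

\begin{theorem}\label{theo-X}
  No braided ordering of $X$ satisfies, for all indices,
  \begin{equation}\label{eq-order}
    x_{i,jk}<u_i,\qquad p_{ij}<u_i,\qquad u_i<v_j,\qquad
    v_j<q_{ij},\qquad v_j<y_{j,ik}.
  \end{equation}
\end{theorem}

Suppose that such an ordering exists. We look at the nine triangles
$\{u_i,w,v_j\}$ from both ends of the edge $u_iv_j$. Call the pair $(i,j)$
\emph{lower} if $u_iw<_{u_i}u_iv_j$, and \emph{upper} if $v_ju_i<_{v_j}v_jw$.
The proof rests on two lemmas.

\begin{lemma}\label{lem-cover}
  Every pair $(i,j)$ is lower or upper.
\end{lemma}
\begin{proof}
  We drop the indices and assume that the pair is neither. In the pyramid $Y$,
  the edge $uv$ lies in the triangle $T=\{u,w,v\}$ and in the quadrilateral $S$
  with consecutive vertices $p,u,v,q$. Since $p<u<v<q$,
  Lemma~\ref{lem-polygon}(2) in $[\emptyset,S]$ gives $up<_uuv$ and $vu<_vvq$.
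  Together with our assumption, this yields
  \[
    up<_uuv<_uuw \qquad\text{and}\qquad vw<_vvu<_vvq.
  \]
  The same lemma, applied in $[u,Y]$, now gives $S<_{uv}T$. Applied in $[v,Y]$,
  it gives $T<_{uv}S$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem-few}
  For each $i$, at most one pair $(i,j)$ is lower. For each $j$, at most one
  pair $(i,j)$ is upper.
\end{lemma}
\begin{proof}
  Assume that $(i,j)$ and $(i,k)$ are lower, with $j<k$. Put $u=u_i$ and
  $x=x_{i,jk}$. In the circuit $(x,w\mid u,v_j,v_k)$, the interval above $u$ is
  the quadrilateral $(ux,uw\mid uv_j,uv_k)$. By assumption, $uw$ precedes $uv_j$
  and $uv_k$. So does $ux$, by~\eqref{eq-order} and Lemma~\ref{lem-polygon}(2)
  in the triangles $\{x,u,v_j\}$ and $\{x,u,v_k\}$. This contradicts
  Lemma~\ref{lem-polygon}(1).

  Assume now that $(i,j)$ and $(k,j)$ are upper, with $i<k$. Put $v=v_j$ and
  $y=y_{j,ik}$. In the circuit $(y,w\mid v,u_i,u_k)$, the interval above $v$ is
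  the quadrilateral $(vy,vw\mid vu_i,vu_k)$. Both $vu_i$ and $vu_k$ precede $vw$
  by assumption, and they precede $vy$ because $u_i,u_k<v<y$. We reach the same
  contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo-X}]
  By Lemma~\ref{lem-few}, at most six of the nine pairs are lower or upper. This
  contradicts Lemma~\ref{lem-cover}.
\end{proof}

\begin{remark}
  Lemma~\ref{lem-cover} is where EL-labelings and CL-labelings part. It uses the
  same order $<_{uv}$ for the flags through $u$ and for those through $v$. This
  is the independence which gives the relation $\pi_1\pi_3=\pi_3\pi_1$. A
  CL-labeling may use two different orders there.
\end{remark}

\section{Forcing the order of the vertices}\label{sec-forcing}

A braided ordering of $X$ is of course free to violate~\eqref{eq-order}. In this
section we remove that freedom by placing many copies of $X$ in one polytope.

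\begin{definition}
  Let $Q$ be a polytope, and let $z$ and $h$ be linear forms with $h$ positive
  on $Q$. The \emph{height} of a vertex $c$ is $z(c)/h(c)$. A \emph{threshold}
  is a number $\theta$ which is not the height of a vertex. A total order on $Q$
  \emph{respects} $\theta$ if the vertices of height less than $\theta$ precede
  those of height greater than $\theta$.
\end{definition}

\begin{theorem}\label{theo-forcing}
  Let $Q,z,h$ be as above, and let $\theta_1<\dots<\theta_m$ be thresholds, all
  these data being rational. There is a rational polytope $P$ with the following
  property. For every braided ordering of $P$, there is a copy of $Q$ in $P$ on
  which the order of the vertices respects $\theta_1,\dots,\theta_m$.
\end{theorem}

The proof removes one threshold at a time. We first trade a threshold for a
condition on linearly independent vertices, and then show that such a condition
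can be made unavoidable.

\subsection{From a threshold to independent vertices}\label{subsec-gadget}

Fix rational $Q,z,h$, with $Q$ nonempty, and a rational threshold $\theta$. Let
$E$ be the span of $Q$. We make three choices, in this order:
\begin{itemize}
\item an integer $K>0$ such that $\zeta:=K(z-\theta h)$ satisfies $|\zeta|>h$
  on $Q$;
\item a rational basis $\eta_1,\dots,\eta_d$ of $E^*$ such that
  $|\eta_i|<|\zeta|$ on $Q$;
\item an integer $N$ such that $Nh>|\zeta|$ on $Q$.
\end{itemize}
Let $I$ be the disjoint union of $Q$, of $\{0,\pm1,\dots,\pm d\}$, and of a set
of $N$ \emph{extra} indices. For $t\in I$ we define a form $\psi_t\in E^*$ by
\[
  \psi_0:=0,\qquad \psi_{\pm i}:=\pm\eta_i,\qquad
  \psi_t:=h\quad\text{if $t\in Q$ or $t$ is extra.}
\]

\begin{definition}
  Consider the space with basis $(a_t,b_t)_{t\in I}$, and the linear map $\iota$
  from $E$ to this space given by
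  \begin{equation}\label{eq-iota}
    \iota(c):=\sum_{t\in I}
    \Bigl[\bigl(\psi_t(c)-\zeta(c)\bigr)\,a_t+
          \bigl(\psi_t(c)+\zeta(c)\bigr)\,b_t\Bigr].
  \end{equation}
  For $c\in Q$, let $\tau_c$ be the term of index $t=c$ in this sum, and let
  $c^\flat:=\iota(c)-\tau_c$. We set
  \[
    \widehat Q:=\{a_t,b_t\mid t\in I\}\ \cup\ \{\iota(c),c^\flat\mid c\in Q\}.
  \]
\end{definition}

The map $\iota$ is injective, since the $\eta_i(c)$ can be recovered from
$\iota(c)$. For $c\in Q$, every $b$-coordinate of $\iota(c)$ has the sign of
$\zeta(c)$, and every $a$-coordinate has the opposite sign.

Let $\Sigma$ be the sum of the coordinates, and put $D:=2(|Q|+N)$. Then
$\Sigma\circ\iota=Dh$ and $\Sigma(c^\flat)=(D-2)h(c)$. So $\Sigma$ is at least
$2Nh(c)$ on $\iota(c)$ and on $c^\flat$, while their coordinates are less than
$2|\zeta(c)|$ in absolute value. By the choice of $N$,
\begin{equation}\label{eq-spread}
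  \Sigma(v)>|v_o| \qquad\text{for every coordinate $v_o$ of $v=\iota(c)$ or of
    $v=c^\flat$.}
\end{equation}

\begin{lemma}\label{lem-faces}
  The set $\widehat Q$ is a rational polytope. Among its faces are $\iota(Q)$
  and, for each $c\in Q$, the two circuits
  \[
    U_c:=\{c^\flat\}\cup\{a_t,b_t\mid t\neq c\}
    \qquad\text{and}\qquad
    V_c:=\{\iota(c),c^\flat,a_c,b_c\}.
  \]
  If $\zeta(c)>0$, these circuits split as
  \begin{equation}\label{eq-sides}
    U_c=\bigl(c^\flat,(a_t)_{t\neq c}\bigm|(b_t)_{t\neq c}\bigr),\qquad
    V_c=\bigl(\iota(c),a_c\bigm|c^\flat,b_c\bigr).
  \end{equation}
  If $\zeta(c)<0$, the same holds with $a$ and $b$ exchanged.
\end{lemma}
\begin{proof}
  The signs of the coordinates show that $U_c$ and $V_c$ are circuits which
  split as stated. The form $\Sigma$ is positive on $\widehat Q$ and the listed
  sets cover $\widehat Q$. It remains to cut them out.

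  The sum of the coordinates along $a_c$ and $b_c$ vanishes on $U_c$. It equals
  $1$ on $a_c$ and $b_c$. It equals $2h(e)$ on $\iota(e)$ for all $e\in Q$, and
  on $e^\flat$ for $e\neq c$. So it cuts out $U_c$.

  For the other sets, we claim that for any $g\in E^*$ and $Z\subseteq Q$ there
  is a form $f$ such that:
  \begin{itemize}
  \item $f$ vanishes on $a_e$ and $b_e$ for $e\in Z$, and is positive on the
    other basis vectors;
  \item $f(\tau_e)<0$ for $e\in Q\setminus Z$;
  \item $f\circ\iota=g$.
  \end{itemize}
  Indeed, one of the two coordinates of $\tau_e$ is negative, so for
  $e\in Q\setminus Z$ we can choose positive $f(a_e),f(b_e)$ with
  $f(\tau_e)<0$. Put $f(a_t)=f(b_t)=1$ if $t$ is $0$ or extra. Finally put
  $f(a_{\pm i})=f(b_{\pm i})=r_{\pm i}$. These last values contribute
  $2\sum_i(r_i-r_{-i})\eta_i$ to $f\circ\iota$, and any form can be written in
  this way with all $r_{\pm i}>0$. This proves the claim.

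  Note that $f(e^\flat)=g(e)-f(\tau_e)$. For $g=0$ and $Z=\emptyset$, the form
  $f$ therefore cuts out $\iota(Q)$. If $g$ cuts out the vertex $c$ of $Q$ and
  $Z=\{c\}$, then $f$ cuts out $V_c$.
\end{proof}

\begin{proposition}\label{prop-gadget}
  If a braided ordering of $\widehat Q$ puts all the $a_t$ before all the $b_t$,
  then the order induced on the copy $\iota(Q)$ respects $\theta$.
\end{proposition}
\begin{proof}
  Call a vertex \emph{early} if it precedes all the $b_t$, and \emph{late}
  otherwise. The $a_t$ are early, the $b_t$ are late, and early vertices precede
  late ones. By Lemma~\ref{lem-circuit}, a face which is a circuit cannot have
  one part entirely early and the other entirely late.

  Let $\zeta(c)>0$. By~\eqref{eq-sides}, the circuit $U_c$ shows that $c^\flat$
  is late, and then $V_c$ shows that $\iota(c)$ is late. Let $\zeta(c)<0$. Then
  $U_c=(c^\flat,(b_t)_{t\neq c}\mid(a_t)_{t\neq c})$ shows that $c^\flat$ is
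  early, and $V_c=(\iota(c),b_c\mid c^\flat,a_c)$ shows that $\iota(c)$ is
  early.
\end{proof}

\subsection{Sparse families of injections}

The next lemma is a special case of a theorem of Ne\v{s}et\v{r}il and
R\"odl~\cite{NR}. We include the short argument.

\begin{lemma}\label{lem-NR}
  Let $O$ be a finite totally ordered set with at least two elements. There are
  a finite set $\Omega$ and a finite family $\Gamma$ of injections $O\to\Omega$
  such that:
  \begin{itemize}
  \item the images cover $\Omega$, and the images of two distinct members share
    at most one point;
  \item for every total order on $\Omega$, some member of $\Gamma$ is
    increasing.
  \end{itemize}
\end{lemma}
\begin{proof}
  Let $k=|O|$, let $p\geq k$ be prime, and let
  $\Omega=\{1,\dots,k\}\times\mathbb F_p$. The $p^2$ lines
  $\{(i,\alpha+\beta i)\mid 1\leq i\leq k\}$, for
  $\alpha,\beta\in\mathbb F_p$, cover $\Omega$ and pairwise share at most one
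  point. Choose independently a uniform random bijection from $O$ to each line.
  For a given order on $\Omega$, the probability that none is increasing is
  $(1-1/k!)^{p^2}$. There are $(kp)!$ orders, and
  $(kp)!\,(1-1/k!)^{p^2}<1$ for large $p$.
\end{proof}

\subsection{Gluing the copies}

\begin{proof}[Proof of Theorem~\ref{theo-forcing}]
  We use induction on $m$, for all $Q,z,h$ at once. For $m=0$, take $P=Q$. For
  $m\geq1$, build $\widehat Q$ from the threshold $\theta=\theta_m$. If
  $m\geq2$, we take $N$ so large that moreover
  \begin{equation}\label{eq-low}
    \theta_m-D/K<\theta_{m-1}.
  \end{equation}

  \emph{The glued polytope.} If $m=1$, let $O$ be the set of all the $a_t$ and
  $b_t$. If $m\geq2$, let $O$ be this set with $a_0$ removed. Order $O$ so that
  the $a$'s precede the $b$'s, and take $\Omega$ and $\Gamma$ from
  Lemma~\ref{lem-NR}. If $m\geq2$, extend each $\gamma\in\Gamma$ by sending
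  $a_0$ to a new symbol $\gamma(a_0)$, used by no other member. Consider the
  space whose basis consists of $\Omega$ and these symbols. Each $\gamma$ extends
  to an injective linear map to this space, and we put
  \[
    Q':=\bigcup_{\gamma\in\Gamma}\gamma(\widehat Q).
  \]
  The sum $\Sigma'$ of all coordinates is positive on $Q'$.

  Fix $\gamma$, and let $f$ be the sum of the coordinates along the basis vectors
  which are not of the form $\gamma(a_t)$ or $\gamma(b_t)$. It vanishes on
  $\gamma(\widehat Q)$ and is positive on the other basis vectors. Any remaining
  element of $Q'$ is $\gamma'(v)$, with $\gamma'\neq\gamma$ and $v=\iota(c)$ or
  $v=c^\flat$. Since $\gamma$ and $\gamma'$ share at most one basis vector,
  $f(\gamma'(v))$ is $\Sigma(v)$ minus at most one coordinate of $v$. This is
  positive by~\eqref{eq-spread}. Thus $f$ cuts out $\gamma(\widehat Q)$. It
  follows that $Q'$ is a rational polytope and that every $\gamma$ is a copy of
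  $\widehat Q$ in $Q'$.
  \medskip

  \emph{The case $m=1$.} Take $P=Q'$. For any braided ordering, some $\gamma$ is
  increasing on $O$. By Proposition~\ref{prop-gadget}, the copy
  $\gamma\circ\iota$ respects $\theta_1$.
  \medskip

  \emph{The case $m\geq2$.} Let $\alpha$ be the sum of the coordinates along the
  vectors $\gamma(a_0)$, for $\gamma\in\Gamma$. We define heights on $Q'$ by the
  forms
  \[
    h':=\frac1D\,\Sigma',\qquad z':=\theta_mh'-\frac1K\,\alpha.
  \]
  For every $\gamma$ we have $\Sigma'\circ\gamma\circ\iota=Dh$ and,
  by~\eqref{eq-iota}, $\alpha\circ\gamma\circ\iota=-\zeta$. Therefore
  \[
    h'\circ\gamma\circ\iota=h,\qquad
    z'\circ\gamma\circ\iota=\theta_mh+\zeta/K=z.
  \]
  So the copies $\gamma\circ\iota$ preserve heights. The vertices in $\Omega$
  have height $\theta_m$, and the vertices $\gamma(a_0)$ have height
  $\theta_m-D/K$. By~\eqref{eq-low}, the number $\theta_{m-1}$ lies strictly
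  between these two heights. After a small rational change of
  $\theta_1,\dots,\theta_{m-1}$, which affects neither this fact nor the way they
  divide $Q$, we may assume that they are thresholds for $Q'$.

  Let $P$ be given by the induction hypothesis for $Q',z',h'$ and
  $\theta_1,\dots,\theta_{m-1}$. Consider a braided ordering of $P$. It induces,
  on some copy of $Q'$, a braided ordering which respects these $m-1$ thresholds.
  In particular every $\gamma(a_0)$ precedes all of $\Omega$. Choose $\gamma$
  increasing on $O$. Then all the $\gamma(a_t)$ precede all the $\gamma(b_t)$, so
  the copy $\gamma\circ\iota$ respects $\theta_m$ by
  Proposition~\ref{prop-gadget}. It respects the other thresholds because it
  preserves heights.
\end{proof}

\section{Polytopes and monoids with no EL-labeling}\label{sec-main}

\subsection{Face lattices}

\begin{theorem}\label{theo-main}
  There is a rational polytope $P$ with no braided ordering. Its face lattice is
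  not EL-shellable.
\end{theorem}
\begin{proof}
  On the polytope $X$, let $h$ be the sum of the coordinates, and define $z$ by
  $z(p_{ij})=-2$, $z(u_i)=-1$, $z(w)=0$ and $z(v_j)=1$. The heights are
  \[
    \begin{array}{c|ccccccc}
      \text{vertex}&p_{ij}&x_{i,jk}&u_i&w&v_j&y_{j,ik}&q_{ij}\\\hline
      \text{height}&-2&-4/3&-1&0&1&4/3&2
    \end{array}
  \]
  An order which respects the thresholds $-7/6$, $1/2$ and $7/6$
  satisfies~\eqref{eq-order}. Let $P$ be given by Theorem~\ref{theo-forcing} for
  these data. A braided ordering of $P$ would induce one on $X$
  satisfying~\eqref{eq-order}, which is impossible by Theorem~\ref{theo-X}. The
  second statement follows from Proposition~\ref{prop-EL}.
\end{proof}

\begin{corollary}\label{cor-variants}
  There is a self-dual polytope whose face lattice is not EL-shellable. There is
  also such a polytope which is the convex hull of a set of $0/1$ vectors.
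\end{corollary}
\begin{proof}
  In both cases it is enough to obtain $L(P)$ as an interval. The join of $P$
  and its polar has the self-dual face lattice $L(P)\times L(P)^{\mathrm{op}}$,
  which proves the first statement.

  For the second, take as coordinates suitable multiples of rational forms which
  are positive on $P$, so that $P\subset\{1,\dots,T\}^d$ for some $T$. Consider
  the space with basis $e_{i,t}$, for $1\leq i\leq d$ and $0\leq t\leq T$. Map it
  onto $\mathbb R^d$ by $e_{i,0}\mapsto-e_i$ and $e_{i,t}\mapsto e_i$ for
  $t\geq1$. Take the convex hull of the $0/1$ vectors
  \[
    0,\qquad e_{i,0}+e_{i,t}\quad(t\geq1),\qquad
    \sum_{i=1}^d\sum_{t=1}^{c_i}e_{i,t}\quad(c\in P).
  \]
  The vectors of the first two kinds span the kernel of the map, and those of
  the third kind are sent to the vertices of $P$. Hence the first two kinds form
  a face, and the interval above this face is $L(P)$.
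\end{proof}

\subsection{Renner monoids}

Let $M$ be a complex reductive monoid with unit group $G$. Fix a maximal torus
and a Borel subgroup $T\subset B\subset G$, and let $W$ be the Weyl group, with
longest element $w_0$. The Renner monoid $R$ indexes the $B\times B$-orbits of
$M$, and is ordered by inclusion of their closures. We use the following facts,
for which we refer to~\cite{Re}. The last one is a special case of the
description of the order by Pennell, Putcha and Renner~\cite{PPR}.
\begin{enumerate}
\item The idempotents of $\overline T$ correspond, as a poset, to the faces of
  the cone spanned by the characters of $\overline T$. Every $W$-stable rational
  polyhedral cone with nonempty interior arises from a normal monoid with unit
  group $G$.
\item Let $\Lambda$ be the set of faces whose relative interior meets the
  dominant chamber. Then $R=\bigsqcup_{e\in\Lambda}WeW$, and an element of $WeW$
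  can be below an element of $WfW$ only if $e\leq f$.
\item If $e\leq f$ in $\Lambda$ have trivial stabilizers in $W$, and
  $a,b,c,d\in W$, then $aeb^{-1}\leq cfd^{-1}$ if and only if $a\leq c$ and
  $d\leq b$ in the Bruhat order.
\end{enumerate}

\begin{theorem}\label{theo-Renner}
  There is a normal reductive monoid whose Renner monoid is not EL-shellable. Its
  unit group can be taken to be a torus, or $\GL_n$ for any large enough $n$.
\end{theorem}
\begin{proof}
  Let $P$ be as in Theorem~\ref{theo-main}. If $G=T$, then $R$ is the face
  lattice of the cone, and we take the cone generated by $P$.

  For $\GL_n$, let $\rho=(n,n-1,\dots,1)$. When $n$ is large enough, we can
  realize $P$ as an ordinary rational polytope in the affine space
  \[
    \Bigl\{\mu\in\mathbb R^n\Bigm|\textstyle\sum_i\mu_i=\sum_i\rho_i,\quad
    \langle\mu,\rho\rangle=\langle\rho,\rho\rangle\Bigr\},
  \]
  so close to $\rho$ that all its points have strictly decreasing coordinates.
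  For such a point $\mu$ and $\sigma\neq1$ in $\SG_n$, we have
  $\langle\sigma\mu,\rho\rangle<\langle\mu,\rho\rangle$. Hence $P$ generates a
  face $f$ of the cone generated by $\SG_nP$. This cone is pointed,
  $\SG_n$-stable, rational and has nonempty interior. Let $M$ be the
  corresponding normal monoid.

  The nonzero faces of $f$ have their relative interior in the open dominant
  chamber, so they belong to $\Lambda$ and have trivial stabilizers. By the
  second and third facts, the elements of $R$ below $fw_0$ are the zero and the
  $ew_0$ with $0\neq e\leq f$, and they are ordered as the faces are. Thus the
  interval $[0,fw_0]$ of $R$ is isomorphic to $L(P)$.
\end{proof}

\subsection{Final remarks}

The polytope of Theorem~\ref{theo-main} is extremely large, since
Lemma~\ref{lem-NR} is applied three times in succession. We do not know the
smallest dimension of a polytope with no EL-labeling, nor whether it can be
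simple or simplicial. Our construction also leaves open the special case of Can's
conjecture in which the monoid comes from a single irreducible representation, as
the monoid of all $n\times n$ matrices does.

\begin{thebibliography}{99}

\bibitem{Bj} A.~Bj\"orner, Shellable and Cohen--Macaulay partially ordered sets,
  \emph{Trans. Amer. Math. Soc.} 260 (1980), 159--183.

\bibitem{BW82} A.~Bj\"orner and M.~Wachs, Bruhat order of Coxeter groups and
  shellability, \emph{Adv. Math.} 43 (1982), 87--100.

\bibitem{BW83} A.~Bj\"orner and M.~Wachs, On lexicographically shellable posets,
  \emph{Trans. Amer. Math. Soc.} 277 (1983), 323--341.

\bibitem{BM} H.~Bruggesser and P.~Mani, Shellable decompositions of cells and
  spheres, \emph{Math. Scand.} 29 (1971), 197--205.

\bibitem{Can} M.~B.~Can, The rook monoid is lexicographically shellable,
  \emph{European J. Combin.} 81 (2019), 265--275; arXiv:1001.5104.

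\bibitem{CD} Y.~Chen and M.~Dyer, On the combinatorics of $B\times B$-orbits on
  group compactifications, \emph{J. Algebra} 263 (2003), 278--293;
  arXiv:math/0210311.

\bibitem{Dy} M.~Dyer, Hecke algebras and shellings of Bruhat intervals,
  \emph{Compositio Math.} 89 (1993), 91--115.

\bibitem{GH} J.~Gay and F.~Hivert, The $0$-rook monoid and its representation
  theory, arXiv:1910.11740.

\bibitem{Li1} T.~Li, CL-shellable posets with no EL-shellings, arXiv preprint.

\bibitem{Li2} T.~Li, EL-shelling on comodernistic lattices,
  \emph{J. Combin. Theory Ser. A} 177 (2021).

\bibitem{McN} P.~McNamara, EL-labelings, supersolvability and $0$-Hecke algebra
  actions on posets, \emph{J. Combin. Theory Ser. A} 101 (2003), 69--89.

\bibitem{NR} J.~Ne\v{s}et\v{r}il and V.~R\"odl, On a probabilistic
  graph-theoretical method, \emph{Proc. Amer. Math. Soc.} 72 (1978), 417--421.

\bibitem{PPR} E.~A.~Pennell, M.~S.~Putcha and L.~E.~Renner, Analogue of the
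  Bruhat--Chevalley order for reductive monoids, \emph{J. Algebra} 196 (1997),
  339--368.

\bibitem{Pu} M.~S.~Putcha, Shellability in reductive monoids,
  \emph{Trans. Amer. Math. Soc.} 354 (2002), 413--426.

\bibitem{Re} L.~E.~Renner, \emph{Linear Algebraic Monoids}, Encyclopaedia of
  Mathematical Sciences 134, Springer, 2005.

\bibitem{Zi} G.~M.~Ziegler, \emph{Lectures on Polytopes}, Graduate Texts in
  Mathematics 152, Springer, 1995.

\end{thebibliography}
\end{document}
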